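\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\dtv}{d_{\tv}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title[Cutoff for the noisy voter model from every initial condition]
{A short proof of cutoff for the noisy voter model from every initial condition}
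\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $q$-state noisy voter model with noise $\theta$ on a connected $n$-vertex graph, started from an arbitrary state $\x_0$. Caddeo and Lubetzky (2025) showed that if balls grow subexponentially, then the chain has cutoff at $\max\{T_{\x_0},\frac1{4\theta}\log n\}$, where $T_{\x_0}$ is the time at which the autocorrelation falls to $1/n$.

We give a short, self-contained proof of their theorem, with a smaller error term. The upper bound comes from a single sum over connected sets, and needs no control on the size or shape of the surviving clusters. The lower bound uses time reversal and the connectivity of the graph in place of conductance estimates. The argument applies to every connected graph, and locates the mixing time to within $O(\log N)$, where $N$ is the largest volume of a ball of radius $O(\log n)$.
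\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\geq2$ vertices, and fix $q\geq2$ and $\theta\in(0,1]$. In the noisy voter model $(X_t)$, each vertex holds a color in $\{0,\ldots,q-1\}$ and is updated at rate~$1$, independently of the others. An updated vertex draws a uniform color with probability $\theta$, and otherwise copies the color of a uniform neighbor. Let $\nu_t$ be the law of $X_t$ started from $\x_0$, let $\mu$ be the stationary law, and put
\[
\dtv(t)=\|\nu_t-\mu\|_\tv\,,\qquad \tmix^{\x_0}(\epsilon)=\inf\{t\geq0:\dtv(t)<\epsilon\}\,.
\]
A sequence of such chains has \emph{cutoff} at $t_n$ if $\tmix^{\x_0}(\epsilon)/t_n\to1$ for each $\epsilon\in(0,1)$.

The model is due to Granovsky and Madras~\cite{GM95}. For $q=2$ on graphs of bounded degree, Cox, Peres and Steif~\cite{CPS16} proved cutoff at $\frac1{2\theta}\log n$ from the worst initial state. Other initial states can be faster. Lubetzky and Sly~\cite{LS21} found the cutoff time for two periodic states on the cycle with $q=2$, where the model is Glauber dynamics for the Ising model. Caddeo and Lubetzky~\cite{CL25} then treated all $q$ and all initial states, on graphs whose balls $B_v(r)$ satisfy
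\begin{equation}\label{eq:growth}
|B_v(r)|\leq \mathfrak c_0\exp(r^{1-\alpha})\qquad(v\in V,\ r\geq1)
\end{equation}
for some $\mathfrak c_0>0$ and $\alpha\in(0,1)$. More recently, Pedrotti and Salez~\cite{PS26} gave a general criterion for cutoff, which bounds the window but does not locate it, and Sly and Yang~\cite{SY26} located the worst-case cutoff for the high-temperature Potts model on tori. We know of no proof of the theorem of~\cite{CL25} other than the original one, and our purpose is to give a simpler one.

\subsection{Results}
Let $\pi(v)=\deg(v)/(2|E|)$. Following~\cite{CL25}, define the \emph{autocorrelation} by
\[
\cA_t=\sum_{v\in V}\pi(v)\sum_{j=0}^{q-1}m_t^j(v)^2\,,\qquad\text{where}\quad m_t^j(v)=\P_{\x_0}(X_t(v)=j)-\frac1q\,,
\]
and set
\[
T_{\x_0}=\inf\Big\{t\geq0:\cA_t\leq\frac1n\Big\}\,,\qquad t_\star=\max\Big\{T_{\x_0},\frac1{4\theta}\log n\Big\}\,.
\]

\begin{theorem}[Caddeo and Lubetzky~{\cite[Thm.~1.1]{CL25}}]\label{thm:CL}
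Fix $\theta\in(0,1]$, $q\geq2$ and $\epsilon\in(0,1)$. For every connected $n$-vertex graph satisfying~\eqref{eq:growth} and every $\x_0$,
\[
\tmix^{\x_0}(\epsilon)=\big(1+O(\log^{-\alpha/2}n)\big)\,t_\star\,,
\]
where the implicit constant depends only on $\epsilon,\theta,q,\mathfrak c_0,\alpha$. In particular, there is cutoff at $t_\star$ along any sequence of such graphs and initial states with $\mathfrak c_0,\alpha$ fixed and $n\to\infty$.
\end{theorem}

We derive this from a statement in which the geometry appears through a single number. Let
\begin{equation}\label{eq:RN}
R=\Big\lceil\frac4\theta\log n\Big\rceil\,,\qquad N=\max_{v\in V}|B_v(6R)|\,,\qquad s_\star=\frac8\theta\log N\,.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\theta\in(0,1]$ and $q\geq2$. There is a constant $C=C(\theta,q)$ such that, for every connected graph and every $\x_0$,
\begin{align}
\dtv(t_\star+s_\star)&\leq C/N\,,\label{eq:upper}\\
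\dtv(t_\star-s_\star)&\geq1-C/N\qquad\text{if }t_\star\geq s_\star\,.\label{eq:lower}
\end{align}
\end{theorem}

Under~\eqref{eq:growth} we have $s_\star=O(\log^{1-\alpha}n)$, so Theorem~\ref{thm:CL} follows, with $\log^{-\alpha}n$ in place of $\log^{-\alpha/2}n$.

\subsection{Main proof ideas}
Traced backward in time, the colors are carried by coalescing random walks that die at rate $\theta$. A single surviving walk biases a color, and the mean square of this bias is $\cA_t$. Two walks survive separately with probability at most $e^{-2\theta t}$, whose square is $e^{-4\theta t}$. The time $t_\star$ is the first at which both quantities are at most $1/n$. Losing a power of $N$ in either one costs only $O(\log N)$ in time, so crude estimates suffice.

\subsubsection*{Upper bound}
As in~\cite{LS13,LS14,LS21,CL25}, we first run the walks for a short time and pass to a product measure over the clusters of surviving sites. The proof in~\cite{CL25} next shows that all clusters are small, by surrounding them with annuli in which every walk has died. It then shrinks each cluster to at most three sites at a random time, because comparing $L^2$ with total variation on $k$ sites costs a factor $(q/\theta)^k$. A second random time leads to single sites, and both times have to be integrated out.

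We simply pay the factor $(q/\theta)^k$. A given set of $k$ sites is occupied by survivors with probability at most $N^{-5k}$, which outweighs both this factor and the number of possible clusters. The whole distance is therefore bounded by one convergent sum over connected sets. The annuli and the reduction to three sites are not needed, and one application of optional stopping handles every set.

\subsubsection*{Lower bounds}
The bound $T_{\x_0}$ comes from the linear statistic of~\cite{LS21,CL25}. For the bound $\frac1{4\theta}\log n$, the key observation of~\cite{CL25} is that walks which first meet after time $t$ create a correlation that $\mu$ has and $\nu_t$ lacks. To produce such late meetings, they find balls of small conductance, trap two walks in separate balls using a theorem of Oveis Gharan and Trevisan~\cite{OT12}, and then steer the walks together.

We count instead. If deaths are ignored, the vertices fall into at least $n/N$ classes according to the position of their walk at time $t$. Since $G$ is connected, at least $n/N-1$ edges join different classes. Time reversal turns a pair of walks that start adjacent and stay apart for time $t$ into a pair that first meets just after time $t$. The latter pair need not start adjacent, so our statistic sums over nearby pairs rather than over edges.

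\subsubsection*{Ideas taken from earlier work}
Lemma~\ref{lem:support} and the inequality~\eqref{eq:L1L2} are the update support and the $L^1$-$L^2$ reduction of~\cite{LS13,LS14}. Lemma~\ref{lem:local}, and the device of stopping when one walk remains, have counterparts in~\cite{LS21,CL25}. Lemma~\ref{lem:auto} and Claim~\ref{clm:cov} are versions of \cite[Prop.~2.1 and Claim~5.2]{CL25}. Lemma~\ref{lem:sparse} is an easy relative of the negative correlation of coalescing walks~\cite{Arr81}. The link between meeting times from stationarity and from adjacent sites is well known; see, e.g.,~\cite[\S3]{CCC16}. All of these are proved below in the form we use.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the dual walks and three basic lemmas. Section~\ref{sec:upper} proves~\eqref{eq:upper}. Section~\ref{sec:lower} proves~\eqref{eq:lower} and deduces Theorem~\ref{thm:CL}. Section~\ref{sec:remarks} contains concluding remarks.

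\section{Duality, autocorrelation and locality}\label{sec:prelim}

\subsection{Notation and preliminaries}
The constants $C,c>0$ depend only on $\theta$ and $q$, and may change from line to line. All degrees are at most $N$, and connectivity gives $\log n\leq\min\{n,6R+1\}\leq N\leq n$. Theorem~\ref{thm:main} is trivial when $N\leq C$, so in proving it we assume that $N$, and hence $n$, is large in terms of $\theta$ and $q$. We write $\|\cdot\|$ for the norm of $L^2(\pi)$, and $P$ for the transition matrix of simple random walk on $G$.

We use the standard dual construction. Give each vertex an independent rate-$1$ Poisson process on $[0,\infty)$. Each point is independently an \emph{arrow} to a uniform neighbor, with probability $1-\theta$, or a \emph{mark} carrying a uniform color, with probability $\theta$. The walk $(Z_r^v)_{r\geq0}$ starts at $v$ and follows every arrow it encounters. We say that it \emph{dies} at the time $\zeta_v$ of the first mark it encounters, but its path remains defined after that time. For $t\in[0,\infty]$ let
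\[
Y_t(v)=\begin{cases}\text{the color of that mark}&\text{if }\zeta_v\leq t\,,\\ \x_0(Z_t^v)&\text{if }\zeta_v>t\,.\end{cases}
\]
Reading the points from time $t$ down to time $0$ as updates shows that $Y_t$ has law $\nu_t$. Since $Y_t=Y_\infty$ once all walks have died, $Y_\infty$ has law $\nu_\infty:=\mu$, and
\begin{equation}\label{eq:crude}
\dtv(t)\leq ne^{-\theta t}\,.
\end{equation}
Two properties of the walks will be used throughout.
\begin{enumerate}
\item[(W1)] Each walk has transition kernel $H_r=e^{-(1-\theta)r(I-P)}$, a self-adjoint contraction of $L^2(\pi)$. Walks move and die independently until they meet, and move together afterwards.
\item[(W2)] Given the arrows, $k$ walks that occupy distinct sites at time $r$ are all alive at that time with probability $e^{-k\theta r}$, since their space-time paths are disjoint.
\end{enumerate}
For $S\subseteq V$ define
\[
\delta_t(S)=\big\|\nu_t|_S-\mu|_S\big\|_\tv\,,\qquad \cZ_r(S)=\{Z_r^v: v\in S,\ \zeta_v>r\}\,.
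\]
Thus $\delta_t(V)=\dtv(t)$ and $\delta_t(\emptyset)=0$, and $(\cZ_r(S))_{r\geq0}$ is a Markov chain on subsets of $V$. We also regard $\delta_t$ as the function $v\mapsto\delta_t(\{v\})$ on $V$.

\begin{lemma}\label{lem:support}
For all $r,t\geq0$ and $S\subseteq V$, we have $\delta_{r+t}(S)\leq\E\,\delta_t(\cZ_r(S))$.
\end{lemma}
\begin{proof}
Condition on the Poisson points up to time $r$. Then $Y_{r+t}|_S$ and $Y_\infty|_S$ are obtained by applying one and the same map to colorings of $\cZ_r(S)$ whose laws are the restrictions of $\nu_t$ and $\mu$, respectively. Total variation distance does not increase under a map, and it is convex.
\end{proof}

\subsection{The autocorrelation}
A mark has a uniform color, so $m_t^j=e^{-\theta t}H_tm_0^j$, and the one-site marginals of $\mu$ are uniform. Expanding each $m_0^j$ in an orthonormal eigenbasis of $P$ gives
\begin{equation}\label{eq:spectral}
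\cA_t=\sum_j\|m_t^j\|^2=\sum_{l=1}^n\kappa_le^{-2\gamma_lt}\qquad\text{with }\kappa_l\geq0,\ \gamma_l\geq\theta\,,
\end{equation}
and $\cA_0=1-1/q$. (Self-adjointness also gives $\cA_t=\sum_j\langle m_0^j,m_{2t}^j\rangle_\pi=\sum_v\pi(v)m_{2t}^{\x_0(v)}(v)$, which is the second expression for $\cA_t$ used in~\cite{CL25}.)

\begin{lemma}\label{lem:auto}
\textup{(i)} $\cA_{t+s}\leq e^{-2\theta s}\cA_t$ for all $s,t\geq0$. In particular, $t_\star\leq\frac1{2\theta}\log n$.

\textup{(ii)} If $t\geq t_\star$ and $0\leq r\leq t$, then $e^{-4\theta r}\cA_{t-r}\leq1/n$.
\end{lemma}
\begin{proof}
Part (i) is immediate from~\eqref{eq:spectral}. By the same formula, $r\mapsto e^{-4\theta r}\cA_{t-r}$ is a nonnegative combination of exponentials, hence convex. It is at most $1/n$ at $r=0$ because $t\geq T_{\x_0}$, and at $r=t$ because $t\geq\frac1{4\theta}\log n$.
\end{proof}

\subsection{Locality}
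Each point that a walk encounters is a mark with probability $\theta$. Hence
\begin{equation}\label{eq:range}
\P(Z^v\text{ makes $R$ jumps before it dies})=(1-\theta)^R\leq n^{-4}\,.
\end{equation}

\begin{lemma}\label{lem:local}
If $S_1,\ldots,S_m\subseteq V$ are at pairwise distance greater than $2R$, then for all $t\in[0,\infty]$,
\[
\Big\|\nu_t|_{S_1\cup\cdots\cup S_m}-\bigotimes_{i}\nu_t|_{S_i}\Big\|_\tv\leq2n^{-3}\,.
\]
\end{lemma}
\begin{proof}
Replace $Y_t(v)$ by $0$ whenever the event in~\eqref{eq:range} occurs. The modified color of $v$ depends only on the Poisson points in $B_v(R)$, so the modified colorings of the sets $S_i$ are independent. The modification changes the joint law, and also the product of the marginals, by at most $\sum_i|S_i|n^{-4}\leq n^{-3}$ in total variation.
\end{proof}

\section{Upper bound}\label{sec:upper}

In this section we prove~\eqref{eq:upper}. Set
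\[
t=\lceil t_\star\rceil\,,\qquad s=\frac6\theta\log N\,,\qquad U=\cZ_s(V)\,.
\]
Since $t+s\leq t_\star+s_\star$ and $\dtv$ is nonincreasing, Lemma~\ref{lem:support} gives
\begin{equation}\label{eq:start}
\dtv(t_\star+s_\star)\leq\E\,\delta_t(U)\,.
\end{equation}
We will bound $\delta_t(S)$ for a fixed set $S$, bound the probability that $U$ contains $S$, and sum over $S$.

\subsection{Reduction to the autocorrelation}

\begin{lemma}\label{lem:set}
There is a function $h:V\to[0,\infty)$ with $\sum_uh(u)^2\leq CN^3$ such that
\[
\delta_t(S)\leq|S|\sum_{u\in S}h(u)\qquad\text{for every }S\subseteq V\,.
\]
\end{lemma}
\begin{proof}
Write $\cZ_i=\cZ_i(S)$. By Lemma~\ref{lem:support} and the Markov property, $\delta_{t-i}(\cZ_i)$, $i=0,\ldots,t$, is a submartingale. Let $\tau$ be the first integer $i$ at which $|\cZ_i|\leq1$ or $i=t$. Then
\[
\delta_{t-\tau}(\cZ_\tau)\leq2\sum_{w\in\cZ_\tau}\delta_{t-\tau}(w)\,.
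\]
This is clear if $|\cZ_\tau|\leq1$. Otherwise $\tau=t$, and it holds because $\delta_0(w)=1-1/q\geq1/2$. Optional stopping now gives
\[
\delta_t(S)\leq2\sum_{u\in S}\sum_{i=0}^t\E\big[\delta_{t-i}(Z_i^u)\one_{\{\tau=i,\ \zeta_u>i\}}\big]\,.
\]
If $\tau=i\geq1$ and $\zeta_u>i$, then at time $i-1$ the walk from $u$ and some other walk from $S$ are alive at distinct sites. By (W2), the event $\{\tau=i,\ \zeta_u>i\}$ therefore has probability at most $|S|e^{-2\theta(i-1)}$ given the arrows, and this bound is trivial for $i=0$. As $Z_i^u$ is a function of the arrows, the required inequality holds with
\[
h=2e^2\sum_{i=0}^te^{-2\theta i}H_i\,\delta_{t-i}\,.
\]
Since $\delta_r(v)=\frac12\sum_j|m_r^j(v)|$, we have $\|\delta_r\|^2\leq q\cA_r$. Each $H_i$ is a contraction, so Lemma~\ref{lem:auto} yields
\[
\|h\|\leq C\sum_{i=0}^t\big(e^{-4\theta i}\cA_{t-i}\big)^{1/2}\leq\frac{C(t+1)}{\sqrt n}\leq\frac{CN}{\sqrt n}\,.
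\]
Finally, $\sum_uh(u)^2\leq2|E|\,\|h\|^2\leq nN\|h\|^2\leq CN^3$.
\end{proof}

\subsection{Sparsity of the surviving set}

\begin{lemma}\label{lem:sparse}
For every $S\subseteq V$, we have $\P(S\subseteq U)\leq N^{-5|S|}$.
\end{lemma}
\begin{proof}
If $S\subseteq U$, there are vertices $(v_w)_{w\in S}$ such that the walk from $v_w$ is alive and at $w$ at time $s$. These walks have not met, so by (W1) a given choice of $(v_w)$ succeeds with probability at most $\prod_we^{-\theta s}H_s(v_w,w)$. Summing over the choices,
\[
\P(S\subseteq U)\leq\prod_{w\in S}\Big(e^{-\theta s}\sum_{v\in V}H_s(v,w)\Big)\,.
\]
Here $e^{-\theta s}=N^{-6}$, and $\sum_vH_s(v,w)\leq\sum_v\deg(v)H_s(v,w)=\deg(w)\leq N$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
For probability measures $\rho_i,\rho_i'$ on finite sets,
\begin{equation}\label{eq:L1L2}
\Big\|\bigotimes_i\rho_i-\bigotimes_i\rho'_i\Big\|_\tv^2\leq\frac12\sum_i\sum_x\frac{(\rho_i(x)-\rho_i'(x))^2}{\rho_i'(x)}\leq\sum_i\frac{\|\rho_i-\rho'_i\|_\tv^2}{\min_x\rho_i'(x)}\,.
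\end{equation}
The first step is Pinsker's inequality, since relative entropy is additive over products and is at most the $\chi^2$-divergence. The second uses $|\rho_i(x)-\rho_i'(x)|\leq\|\rho_i-\rho_i'\|_\tv$. Every coloring of a set $S$ has $\mu$-probability at least $(\theta/q)^{|S|}$, as this is the chance that the first Poisson point at each vertex of $S$ is a mark of the prescribed color.

Let $G'$ be the graph on $V$ that joins vertices at distance at most $2R$. Split $U$ into its connected components in $G'$. Applying Lemma~\ref{lem:local} to $\nu_t$ and to $\mu$, and then~\eqref{eq:L1L2}, we get
\[
\delta_t(U)\leq4n^{-3}+\Big(\sum_{S\text{ a component of }U}(q/\theta)^{|S|}\,\delta_t(S)^2\Big)^{1/2}\,.
\]
By~\eqref{eq:start} and Jensen's inequality, $\dtv(t_\star+s_\star)\leq4n^{-3}+\sqrt\Sigma$, where
\[
\Sigma=\sum_{S\text{ connected in }G'}\P(S\subseteq U)\,(q/\theta)^{|S|}\,\delta_t(S)^2\,.
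\]
Lemma~\ref{lem:set} and Cauchy--Schwarz give $\delta_t(S)^2\leq|S|^3\sum_{u\in S}h(u)^2$. A connected set of size $k$ containing $u$ is the range of a walk of $2k-2$ steps from $u$ in $G'$, namely a tour around a spanning tree. There are thus at most $N^{2k-2}$ such sets. With Lemma~\ref{lem:sparse}, this gives
\[
\Sigma\leq\sum_{u\in V}h(u)^2\sum_{k\geq1}N^{2k-2}\,N^{-5k}\,(q/\theta)^k\,k^3\leq CN^3\cdot CN^{-5}
\]
for large $N$. Hence $\sqrt\Sigma\leq C/N$, which proves~\eqref{eq:upper}.\qed

\section{Lower bounds}\label{sec:lower}

In this section we prove~\eqref{eq:lower}, so we assume that $t:=t_\star-s_\star\geq0$. The two cases in the definition of $t_\star$ call for different statistics, and the following lemma applies to both.

\begin{lemma}\label{lem:test}
Let $F=\sum_{u\in V}f_u$, where $f_u$ is a function of the colors in $B_u(2R)$ with $|f_u|\leq M_u$. If $D=|\nu_t(F)-\mu(F)|>0$, then
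\[
1-\dtv(t)\leq\frac{16N}{D^2}\sum_uM_u^2\,.
\]
\end{lemma}
\begin{proof}
Under either measure, $|\Cov(f_u,f_v)|\leq M_uM_v$. If $\dist(u,v)>6R$, then Lemma~\ref{lem:local} improves this to $4n^{-3}M_uM_v$. Since $M_uM_v\leq(M_u^2+M_v^2)/2$, it follows that
\[
\Var F\leq(N+4n^{-2})\sum_uM_u^2\leq2N\sum_uM_u^2\,.
\]
Now apply Chebyshev's inequality, under each measure, to the event $\{|F-\mu(F)|<D/2\}$.
\end{proof}

\subsection{Autocorrelation lower bound}
Suppose that $t_\star=T_{\x_0}$, and take $f_u(\x)=\pi(u)\,m_t^{\x(u)}(u)$. Since $\sum_jm_t^j(u)=0$, we have $\mu(F)=0$ and $\nu_t(F)=\cA_t$. With $M_u=\pi(u)\max_j|m_t^j(u)|$, the bound $\pi(u)\leq N/n$ gives $\sum_uM_u^2\leq(N/n)\cA_t$. As $T_{\x_0}>0$, continuity gives $\cA_{T_{\x_0}}=1/n$, so $n\cA_t\geq e^{2\theta s_\star}=N^{16}$ by Lemma~\ref{lem:auto}(i). Lemma~\ref{lem:test} then shows that
\[
1-\dtv(t)\leq\frac{16N^2}{n\cA_t}\leq16N^{-14}\,,
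\]
which proves~\eqref{eq:lower} in this case.\qed

\subsection{Correlation lower bound}
Suppose now that $t_\star=\frac1{4\theta}\log n>T_{\x_0}$. Then $\theta<1$, because $\theta=1$ would give $\cA_r=(1-1/q)e^{-2r}$ and so $T_{\x_0}\geq\frac12\log(n/2)\geq\frac14\log n$. Also, the assumption $t\geq0$ means that $N\leq n^{1/32}$.

Let $\sigma_{uv}$ be the first time at which $Z^u$ and $Z^v$ meet, whether or not they are alive, and let
\[
g_{uv}(\x)=\one_{\{\x(u)=\x(v)\}}-\P\big(Y_t(v)=\x(u)\big)\,.
\]

\begin{claim}\label{clm:cov}
For all $u,v\in V$, we have $\mu(g_{uv})-\nu_t(g_{uv})\geq\frac12\,\E\big[e^{-2\theta\sigma_{uv}}\one_{\{\sigma_{uv}>t\}}\big]$.
\end{claim}
\begin{proof}
Given the arrows, the two walks are both alive at time $\sigma_{uv}$ with probability $e^{-2\theta\sigma_{uv}}$. In that case $Y_\infty(u)=Y_\infty(v)$. Otherwise they die at different marks, whose colors are independent and uniform. The second term of $g_{uv}$ has $\mu$-mean $1/q$, so
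\[
\mu(g_{uv})=(1-1/q)\,\E\big[e^{-2\theta\sigma_{uv}}\big]\,.
\]
Next, $\nu_t(g_{uv})=\P(Y_t(u)=Y_t(v))-\P(Y_t(u)=Y')$, where $Y'$ is a copy of $Y_t(v)$ independent of $Y_t(u)$. Generate $Y'$ from a walk that agrees with $Z^v$ until it meets $Z^u$ with both alive, and that uses fresh randomness afterwards. If there is no such meeting by time $t$, then $Y'=Y_t(v)$. If there is one, then $Y_t(u)=Y_t(v)$, while $Y_t(u)$ and $Y'$ are i.i.d.\ given the history up to the meeting, and so agree with conditional probability at least $1/q$. Therefore
\[
\nu_t(g_{uv})\leq(1-1/q)\,\E\big[e^{-2\theta\sigma_{uv}}\one_{\{\sigma_{uv}\leq t\}}\big]\,.
\]
Subtracting the two displays proves the claim.
\end{proof}

It remains to find many pairs of walks that meet just after time $t$.

\begin{lemma}\label{lem:meet}
We have $\displaystyle\sum_{u\in V}\ \sum_{v\in B_u(2R)}\P(t<\sigma_{uv}\leq t+1)\geq cn/N^3$.
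\end{lemma}
\begin{proof}
Let $\cG$ be the event that every walk, alive or not, makes fewer than $R$ jumps by time $t+1$. A walk survives to that time with probability $e^{-\theta(t+1)}$, independently of its path. So~\eqref{eq:range} and $t\leq\frac1{4\theta}\log n$ give $\P(\cG^c)\leq n\,e^{\theta(t+1)}n^{-4}\leq n^{-2}$.

Partition $V$ according to the value of $Z_t^v$. On $\cG$, each class lies in a ball of radius $R$, so there are at least $n/N$ classes. Since $G$ is connected, at least $n/N-1$ edges $ab$ then join different classes, and these edges have $\sigma_{ab}>t$. Thus
\begin{equation}\label{eq:edges}
\sum_{ab\in E}\P(\sigma_{ab}>t)\geq(1-n^{-2})\Big(\frac nN-1\Big)\geq\frac nN-2\,.
\end{equation}

Now let $W,W'$ be independent walks with kernel $H$, each started from $\pi$. Reversing time on $[0,t+1]$ preserves their joint law, so
\begin{align*}
\sum_{u,v}\pi(u)\pi(v)\,\P(t<\sigma_{uv}\leq t+1)
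&\geq\P\big(W\neq W'\text{ throughout }[0,t],\ W_{t+1}=W'_{t+1}\big)\\
&=\P\big(W_0=W_0',\ W\neq W'\text{ throughout }[1,t+1]\big)\\
&\geq\sum_a\pi(a)^2\sum_{b\sim a}\frac{(1-\theta)e^{-2}}{\deg(a)}\,\P(\sigma_{ab}>t)\,.
\end{align*}
In the last line we required that both walks start at $a$ and that, during $[0,1]$, the walk $W$ stays put while $W'$ jumps exactly once, to $b$. Multiplying by $(2|E|)^2$ and using~\eqref{eq:edges}, we obtain
\[
N^2\sum_{u,v}\P(t<\sigma_{uv}\leq t+1)\geq(1-\theta)e^{-2}\Big(\frac nN-2\Big)\,.
\]
On $\cG$, walks that start more than $2R$ apart do not meet by time $t+1$. Such pairs therefore contribute at most $n^2\P(\cG^c)\leq1$ to the sum. The lemma follows, since $n/N^3\geq\sqrt n$ is large.
\end{proof}

We now apply Lemma~\ref{lem:test} with $f_u=\sum_{v\in B_u(2R)}g_{uv}$ and $M_u=N$. Since $e^{-2\theta t}=n^{-1/2}N^{16}$, Claim~\ref{clm:cov} and Lemma~\ref{lem:meet} give
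\[
D\geq\frac12e^{-2\theta(t+1)}\cdot\frac{cn}{N^3}\geq c\sqrt n\,N^{13}\,,\qquad\text{whence}\qquad
1-\dtv(t)\leq\frac{16N\cdot nN^2}{D^2}\leq CN^{-23}\,.
\]
This proves~\eqref{eq:lower} in the second case, and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:CL}}
Since $N\geq\log n$, we have $C/N<\min\{\epsilon,1-\epsilon\}$ for all $n\geq n_0(\epsilon,\theta,q)$. For such $n$, Theorem~\ref{thm:main} and the monotonicity of $\dtv$ give
\[
|\tmix^{\x_0}(\epsilon)-t_\star|\leq s_\star\,,
\]
the lower bound being trivial if $t_\star<s_\star$. For $n<n_0$, both $\tmix^{\x_0}(\epsilon)$ and $t_\star$ are bounded, by~\eqref{eq:crude} and Lemma~\ref{lem:auto}(i). Under~\eqref{eq:growth},
\[
s_\star\leq\frac8\theta\big(\log\mathfrak c_0+(6R)^{1-\alpha}\big)=O(\log^{1-\alpha}n)\,,
\]
whereas $t_\star\geq\frac1{4\theta}\log n$. Hence $\tmix^{\x_0}(\epsilon)=(1+O(\log^{-\alpha}n))\,t_\star$, with a constant depending only on $\epsilon,\theta,q,\mathfrak c_0,\alpha$. This implies the theorem.\qed

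\section{Concluding remarks and open problems}\label{sec:remarks}

The growth condition~\eqref{eq:growth} was used only in the last step, to bound $N$. Theorem~\ref{thm:main} thus gives cutoff at $t_\star$, from every initial state, along any sequence of connected graphs with $N=n^{o(1)}$, even if the degrees are unbounded. If balls grow polynomially, it gives $\tmix^{\x_0}(\epsilon)=t_\star+O(\log\log n)$.

Our argument does not address the questions posed in~\cite[\S6]{CL25}. On expanders $N$ is a power of $n$, so Theorem~\ref{thm:main} does not yield cutoff there. Nor can it yield a window of constant size, since $N\geq\log n$ on every connected graph.

\end{document}
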